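# Soliton dynamics in non-symmetric complex potentials: exact invariants and persistence to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soliton propagation is studied for the cubic nonlinear Schrödinger equation with a complex potential of Wadati form and no spatial symmetry. A nonlocal conservation law is derived for potentials of any strength. It turns the known mass–velocity invariant of the effective particle model into an exact invariant of the wave equation. For potentials of small amplitude $\epsilon$, the particle model is constructed to all orders and shown to be integrable. Its validity is proved for periodic, semi-infinite periodic and localized potentials. In a localized potential, suitably prepared trapped solitons oscillate periodically, to arbitrarily high order, over distances $\epsilon^{-n}$ for every $n$. Slow incident solitons obey a closed-form non-reciprocal scattering law, with an error smaller than every power of $\epsilon$.

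## I. INTRODUCTION

A soliton in a medium with modulated refractive index $V(x)$ and gain or loss $W(x)$ exchanges power with the medium as it moves. Without $\mathcal{PT}$ symmetry, nothing obvious makes this exchange cancel over an oscillation, or prevents the amplification of radiation.

Kominis [1] described such a soliton as a particle of variable mass $m$ and velocity $v$. He found that when $V'=CW$ the particle equations conserve
$$K=C\ln m+v,$$
whatever the symmetry of the potential. The approach was developed further in [2,3]. Zezyulin, Slobodyanyuk and Alfimov [4] obtained an approximate conservation law for the wave equation itself, violated at a rate of order $\epsilon^2$ for potentials of amplitude $\epsilon$.

A closely related class consists of the Wadati potentials $g^2+ig'$ [5], which support families of stationary solitons without symmetry [6]. Nixon and Yang [7] found one exact conserved quantity for them, and formally derived small periodic oscillations near a phase transition. Recent variational and numerical work [8] reports qualitative discrepancies of a low-dimensional model in the non-symmetric Wadati case. To our knowledge, none of these particle models has been justified by an error bound.

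For real potentials, rigorous particle descriptions are available [9,10]. Bambusi and Maspero [11] proved that the particle energy is almost conserved for times $\epsilon^{-n}$. These results rest on the conservative structure of the equation, which gain and loss destroy.

In this work we obtain four results for Wadati potentials.

1. A Jost coefficient is exactly conserved. Together with the invariant of [7], it gives exact counterparts of $K$ and of the particle energy (Sec. II).
2. For any smooth bounded profile, closed particle orbits approximate true solutions to all orders over distances of order $\epsilon^{-1}\ln(1/\epsilon)$ (Sec. III).
3. Scattering of a slow soliton by a localized profile obeys an explicit law to all orders (Sec. IV).
4. For a localized profile, trapped oscillations persist over distances $\epsilon^{-n}$ for every $n$ (Sec. V). This is the main result. Under the uncorrected condition $V'=CW$, it can fail at distances of order $\epsilon^{-2}$.

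## II. MODEL

The wave envelope obeys
$$iu_z+u_{xx}+Uu+2|u|^2u=0,\qquad U=V+iW=g^2-c^2+ig', \tag{1}$$
where $c>0$ and $g(x)$ is real and bounded together with all its derivatives. Weak potentials correspond to
$$g=c+\epsilon h(x),\qquad V=2c\epsilon h+\epsilon^2h^2,\qquad W=\epsilon h'. \tag{2}$$
Thus $V'=CW+O(\epsilon^2)$ with $C=2c$. Conversely, a potential with $V'=CW$ and $C\neq0$ takes the form (2) after $V^2/C^2$ is added to $V$, and $x$ is reflected if $C<0$.

A dot denotes $d/dz$, $\|\cdot\|$ is the $L^2(\mathbb R)$ norm, and $\langle x\rangle=(1+x^2)^{1/2}$. Constants implied by $O$ and $\lesssim$ do not depend on $\epsilon$. With $D_\pm=\partial_x\pm ig$,
$$\partial_x^2+U=D_-D_+-c^2,\qquad \partial_x^2+\bar U=D_+D_--c^2 .$$

### A. Exact invariants

Let $u$ be smooth in $z$ with values in the Schwartz class, and let $\rho$ denote the left side of (1). We allow $\rho\ne0$ in order to treat approximate solutions. The functional of [7] is
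$$Q=\operatorname{Im}\int\bar u\,D_+u\,dx,\qquad \dot Q=2\operatorname{Re}\int\bar\rho\,D_+u\,dx. \tag{3}$$
The remaining terms of $\dot Q$ form the integral of $-\partial_x(|D_+u|^2-c^2|u|^2+|u|^4)$, which vanishes.

For a second invariant, put $\psi=e^{-iG}u$ with $G'=g$, and solve
$$Y_x=\mathsf AY,\qquad \mathsf A=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix},\qquad Y(-\infty)=1. \tag{4}$$
The matrix $Y$ is unitary. Set $T=Y(+\infty)$ and $a=T_{11}$. The Jost coefficient $a$ depends smoothly on $\psi\in L^1$. It is unchanged by translations and constant phase rotations of $\psi$. Define
$$\mathsf B=i\Big(|u|^2-\frac{c^2}2\Big)\sigma_3+\begin{pmatrix}0&b\\-\bar b&0\end{pmatrix},\quad b=ie^{-iG}D_+u,\quad \mathsf F=\mathsf A_z-\mathsf B_x+[\mathsf A,\mathsf B]. \tag{5}$$
This is the moving-frame pair familiar from homogeneous and inhomogeneous spin chains [12,13], used here without a free spectral parameter. The traceless anti-Hermitian matrix $\mathsf F$ has entries
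$$\mathsf F_{11}=-i(|u|^2)_x+2i\operatorname{Re}(\bar uD_+u)=0,$$
$$\mathsf F_{12}=\psi_z-b_x-i(2|u|^2-c^2)\psi=-ie^{-iG}\rho .$$
Integrating the identity $\partial_x[Y^{-1}(Y_z-\mathsf BY)]=Y^{-1}\mathsf FY$ gives
$$\dot T+\frac{ic^2}{2}[\sigma_3,T]=T\int Y^{-1}\mathsf FY\,dx,\qquad\text{hence}\qquad |\dot a|\le\|\rho\|_{L^1}. \tag{6}$$

**Result 1.** *For $g$ of any strength and symmetry, $a$ is constant along every Schwartz solution of (1).*

### B. The effective particle to all orders

Assume (2) and write $\delta=\epsilon^{1/2}$, $y=x-\xi$ and $q=\eta\operatorname{sech}\eta y$. We seek
$$\Psi=e^{i\theta+iky}f,\qquad f=q+w(y;X),\qquad X=(\eta,p,\xi),\quad k=\delta p, \tag{7}$$
with parameters obeying
$$\dot\theta=\eta^2+k\dot\xi-k^2+\alpha_1,\quad \dot k=\alpha_2,\quad \dot\xi=2k+\alpha_3,\quad \dot\eta=\alpha_4 . \tag{8}$$
Here $(\eta,p)$ lies in a compact subset of $(0,\infty)\times\mathbb R$. Apart from its phase factor, the residual of $\Psi$ is
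$$f_{yy}-\eta^2f+2|f|^2f+Uf-\alpha_1f-\alpha_2yf-i\alpha_3f_y+i\alpha_4f_\eta+i\delta^{-1}\alpha_2w_p+i(2\delta p+\alpha_3)w_\xi . \tag{9}$$
Take $w=\sum_{j=2}^N\delta^jw_j$ and $\alpha_l=\sum_{j=2}^N\delta^j\alpha_{lj}(X)$, with $N\ge 13$ and
$$\operatorname{Re}w\perp q,\ yq,\qquad \operatorname{Im}w\perp q_y,\ q_\eta . \tag{10}$$
Let $Lw=L_+\operatorname{Re}w+iL_-\operatorname{Im}w$, where $L_+=-\partial_y^2+\eta^2-6q^2$ and $L_-=-\partial_y^2+\eta^2-2q^2$. The coefficient of $\delta^j$ in (9) vanishes if
$$Lw_j+\alpha_{1j}q+\alpha_{2j}yq+i\alpha_{3j}q_y-i\alpha_{4j}q_\eta=F_j . \tag{11}$$
Here $F_2=(2ch+ih')q$, and each later $F_j$ involves only coefficients already found.

The kernels of $L_+$ and $L_-$ are spanned by $q_y$ and $q$, and their inverses on the orthogonal complements preserve the Schwartz class. Also $L_+q_\eta=-2\eta q$, $L_-(yq)=-2q_y$, $\int qq_\eta=1$ and $\int yqq_y=-\eta$. Therefore (10)–(11) have a unique solution, with
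$$\alpha_{1j}=\int q_\eta\operatorname{Re}F_j,\qquad \alpha_{2j}=-\frac1\eta\int q_y\operatorname{Re}F_j,$$
$$\alpha_{3j}=-\frac1\eta\int yq\operatorname{Im}F_j,\qquad \alpha_{4j}=-\int q\operatorname{Im}F_j .$$
The residual and its $X$ derivatives are then $O(\delta^{N+1})$ in every Schwartz seminorm in $y$, uniformly in $\xi$.

By (10), the mass $m=\int|\Psi|^2$ and the velocity $v=2m^{-1}\operatorname{Im}\int\bar\Psi\Psi_x$ equal $2\eta$ and $2k$ up to $O(\epsilon^2)$. Introduce the averaged profile
$$\hat h(\eta,\xi)=\frac1{2\eta}\int h(\xi+y)\,q^2\,dy .$$
Up to $O(\delta^3)$, Eqs. (8) read
$$\dot\eta=-2\epsilon\eta\hat h_\xi,\qquad \dot k=2c\epsilon\hat h_\xi,\qquad \dot\xi=2k+2\epsilon\eta\hat h_\eta . \tag{12}$$
This is the model of [1] with an additional term in $\dot\xi$; compare [3]. In the slow variable $\tau=\delta z$, the vector field is smooth in $(X,\delta)$. At $\delta=0$ it is the Newtonian system
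$$\eta_\tau=0,\qquad p_\tau=2c\hat h_\xi,\qquad \xi_\tau=2p . \tag{13}$$

We next evaluate the invariants on $\Psi$. Put $l=c-k$. For $\psi=qe^{-ily}$, the first column of $Y$ is
$$(Y_1,Y_2)=\frac{(l+i\eta\tanh\eta y,\ iqe^{ily})}{l-i\eta},$$
so $T$ is diagonal and $a=(l+i\eta)/(l-i\eta)$. The variation formula $T^{-1}dT=\int Y^{-1}d\mathsf A\,Y$ shows that replacing $q$ by $q+\tilde w$ changes $\ln a$, to first order, by
$$2i\operatorname{Im}\int\tilde we^{-ily}\bar Y_1Y_2\,dy=\frac{2i}{l^2+\eta^2}\int\big(lq\operatorname{Re}\tilde w-q_y\operatorname{Im}\tilde w\big)dy .$$
For $\Psi$ we have $\tilde w=w-i\epsilon q\int_0^yh(\xi+y')dy'+O(\epsilon^2)$. The contribution of $w$ vanishes by (10). The second term gives $-2i\epsilon\eta\hat h/(l^2+\eta^2)$, which amounts to shifting $l$ by $\epsilon\hat h$. Using (10) also in $Q$, we obtain
$$Q=2\eta(c+\epsilon\hat h+k)+O(\epsilon^2),\qquad J:=\tan\frac{\arg a}2=\frac{\eta}{c+\epsilon\hat h-k}+O(\epsilon^2). \tag{14}$$
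Consequently
$$\mathcal K:=c\ln(2QJ)=C\ln m+v+O(\epsilon^{3/2}),\qquad \mathcal E:=c^2-\frac Q{2J}=\epsilon\,(p^2-2c\hat h)+O(\epsilon^2). \tag{15}$$
*The invariant $K$ of [1] and the particle energy are thus the leading parts of two exact invariants of (1).*

Let $\Gamma$ be a nonconstant periodic orbit of (13). The map $I=(\mathcal K,\mathcal E/\epsilon)$, evaluated on $\Psi$, is smooth in $(X,\delta)$. At $\delta=0$ it equals $(2c\ln2\eta,\ p^2-2c\hat h)$, which has rank two on $\Gamma$. For small $\delta$, its level curves near $\Gamma$ are therefore closed.

By (3) and (6), $dI/d\tau=O(\delta^{N-2})$ along (8). Near $\Gamma$ we subtract from the slow vector field its component normal to the level curves, and adjust $\alpha_2,\alpha_3,\alpha_4$ accordingly. The subtracted component is smooth in $(X,\delta)$ and $O(\delta^{N-2})$. The residual and its $X$ derivatives become $O(\delta^{N-1})$, and *all nearby orbits are now exactly periodic*. The *oscillating soliton* associated with $\Gamma$ is $\Psi(z)$ on the orbit that has the same value of $I$ as $\Gamma$. Its period is of order $\delta^{-1}$.

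In coordinates consisting of $I$ and a suitable angle, the flow is a uniform rotation. Its derivative thus grows at most linearly. Let $\Xi(z,z')$ be the derivative of the flow from $z'$ to $z$ in the variables $(\theta,\eta,k,\xi)$. Integrating once more for $\theta$ and using $k=\delta p$ gives
$$|\Xi(z,z')|\lesssim\delta^{-1}\langle z-z'\rangle^2 . \tag{16}$$

### C. Reduction to a linear estimate

The linearization of (1) at $\Psi$ and its adjoint are
$$i\zeta_z+\zeta_{xx}+U\zeta+4|\Psi|^2\zeta+2\Psi^2\bar\zeta=0,$$
$$\mathcal Lr:=ir_z+r_{xx}+\bar Ur+4|\Psi|^2r+2\Psi^2\bar r=0 . \tag{17}$$
They conserve $\operatorname{Im}\int\bar r\zeta$. A backward bound for $r$ in $H^j$ is therefore a forward bound for $\zeta$ in $H^{-j}$. Moreover, differentiation in $x$ and Duhamel's formula turn a propagator bound $\Lambda$ in $H^j$, over a distance $Z\geq 1$, into a bound $O(Z\Lambda^2)$ in $H^{j+1}$.

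Let $e_j$ be the derivatives of $\Psi$ with respect to $\theta,\eta,k,\xi$, and set $\beta_j=\operatorname{Im}\int\bar re_j$. Let $\mathcal F$ be the vector field (8). Differentiating the equation for $\Psi$ with respect to the four parameters gives
$$\dot\beta=-(D\mathcal F)^T\beta+O\big(\|\mathcal Lr\|+\delta^{N-2}\|r\|\big). \tag{18}$$
The homogeneous part has propagator $\Xi(z',z)^T$.

Suppose now that the propagator for $\zeta$ is bounded in $H^1$ by $\Lambda\ge 1$ on $0\le z'\le z\le Z$. Put $\varsigma=\|u(0)-\Psi(0)\|_{H^1}+Z\delta^{N-1}$. Since $H^1$ is an algebra, the running supremum $e$ of $\|u-\Psi\|_{H^1}$ satisfies $e\lesssim\Lambda(\varsigma+Ze^2)$ while $e\le1$. Local well-posedness and continuity give
$$\sup_{[0,Z]}\|u-\Psi\|_{H^1}\lesssim\Lambda\varsigma\qquad\text{if }\ \Lambda^2Z\varsigma\ll1 . \tag{19}$$
It remains to bound the solutions of (17) by a power of $1/\epsilon$ whose exponent does not depend on $N$.

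## III. PERIODIC AND SEMI-INFINITE PERIODIC POTENTIALS

This section requires no decay of $h$, so it covers lattices and interfaces. For periodic $h$ we may take $\xi$ modulo the period, and $\Gamma$ may then also be a traveling orbit.

**Result 2.** *Fix $\Gamma$ and $n$. If $N$ is large enough and $\epsilon$ is then small enough, the solution with $u(0)=\Psi(0)$ satisfies $\|u-\Psi\|_{H^1}\le\epsilon^n$ for $0\le z\le n\epsilon^{-1}\ln(1/\epsilon)$.*

To prove this, write a solution of (17) as $r=e^{i\theta+iky}\varphi(y,z)$. Then
$$i\varphi_z=L\varphi+\alpha_1\varphi+\alpha_2y\varphi+i\alpha_3\varphi_y+O(\epsilon)\varphi+O(\epsilon)\bar\varphi,$$
where the last two coefficients are $O(\epsilon)$ in $W^{1,\infty}$. Consider
$$E=\operatorname{Re}\int\bar\varphi L\varphi=\int\big(|\varphi_y|^2+\eta^2|\varphi|^2-4q^2|\varphi|^2-2q^2\operatorname{Re}\varphi^2\big)dy .$$
The term $L\varphi$ does not contribute to $\dot E$. The term $\alpha_2y\varphi$ generates a phase rotation, so $y$ enters $\dot E$ only through its derivative and through $yq^2$. The translation generated by $\alpha_3$ acts only through $q^2$. Since all $\alpha_l$ are $O(\epsilon)$, the first of the following bounds results:
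$$|\dot E|\le c_0\epsilon\|\varphi\|_{H^1}^2,\qquad \|\varphi\|_{H^1}^2\le c_0(E+|\beta|^2). \tag{20}$$

The second bound follows from Weinstein's theorem [14] that $E\gtrsim\|\varphi\|_{H^1}^2$ when $\varphi$ satisfies (10). Indeed, the $\beta_j$ equal the four projections in (10), up to signs and errors $O(\delta\|\varphi\|)$. A similar use of $E$ is made in [10]. The constant $c_0$ is determined by the leading terms of the expansion. It is therefore independent of $N$ once $\epsilon$ is small, depending on $N$.

Let $Z\le\delta^{-3}$, and let $\Phi(z)$ be the supremum of $\|\varphi\|_{H^1}$ on $[z,z']\subset[0,Z]$. From (16) we use only $|\Xi|\lesssim\delta^{-1}Z^2$. Equation (18) gives
$$|\beta|\lesssim\delta^{-7}\|r(z')\|+\delta^{N-12}\Phi .$$
Insert this in (20), absorb the last term and apply Gronwall's inequality. The outcome is
$$\|r(z)\|_{H^1}\lesssim\delta^{-7}e^{c_0^2\epsilon Z}\|r(z')\|_{H^1}.$$
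For $Z=n\epsilon^{-1}\ln(1/\epsilon)$ the factor is a fixed power of $1/\epsilon$. Result 2 now follows from Sec. II C.

## IV. LOCALIZED POTENTIAL: SCATTERING

From now on $h$ is a Schwartz function. Fix $\eta_->0$ and $p_-\ne0$ such that $p_-^2$ is not a critical value of the barrier $-2c\hat h(\eta_-,\cdot)$. We launch the uncorrected soliton $qe^{iky}$ from $\xi=-\epsilon^{-1/4}\operatorname{sgn}p_-$, with mass $m_-=2\eta_-$ and velocity $v_-=2\delta p_-$.

**Result 3.** *For every $n$, the solution at $z=\epsilon^{-1}$ is within $O(\epsilon^n)$ in $H^1$ of a sech soliton located at a distance of order $\epsilon^{-1/2}$ from the defect. The mass and velocity of this soliton are*
$$(m_+,v_+)=\begin{cases}(m_-,\ v_-), & p_-^2>\sup_\xi(-2c\hat h),\\[2mm] \Big(\dfrac{C+v_-}{C-v_-}\,m_-,\ -v_-\Big), & p_-^2<\sup_\xi(-2c\hat h).\end{cases} \tag{21}$$

For the proof we use (8) without the modification near $\Gamma$. By induction in (11), the $w_j$ and $\alpha_{lj}$ decrease rapidly in $\xi$, together with their derivatives. The slow vector field is thus $(0,0,2p)$ plus a rapidly decreasing term.

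For large $|\xi|$, take $\xi$ as the independent variable. The equations for $(\eta,p)$ then have integrable right sides and integrable Lipschitz constants. Hence the incoming orbit converges, as $\delta\to0$, to the Newtonian orbit with asymptotic data $(\eta_-,p_-)$. That orbit leaves the defect after a finite slow distance, because its energy is not a critical value. By continuous dependence, the orbit of (8) leaves on the same side, and the same integrability keeps $|p|$ bounded below afterwards. It follows that $\langle\xi\rangle$ is comparable to $\langle\tau-\tau_0\rangle$ for some $\tau_0$.

The variational equation for $X$ has the matrix $\mathsf N+O(\langle\tau-\tau_0\rangle^{-4})$, where $\mathsf N$ is constant and $\mathsf N^2=0$. Its propagator is therefore $e^{(\tau-\tau_0)\mathsf N}\,O(1)\,e^{-(\tau'-\tau_0)\mathsf N}$. For $Z=\epsilon^{-1}$ this is $O(Z)$, which gives $|\Xi|\lesssim\delta^{-1}Z^2$. The estimate of Sec. III now applies. The initial data differ from $\Psi(0)$ by less than every power of $\epsilon$, so $u-\Psi=O(\epsilon^n)$ on $[0,Z]$ for large $N$.

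At both ends of the orbit, $|\xi|\ge\epsilon^{-1/4}$. There $w$, $h(\xi+y)q$ and $q\int_0^yh(\xi+y')dy'$ are smaller than every power of $\epsilon$. Equations (14) thus hold at the ends with $\hat h=0$ and a negligible remainder. Applying (3) and (6) to $\Psi$ gives, up to $O(\delta^{N-1})$,
$$\eta_+(c+k_+)=\eta_-(c+k_-),\qquad \frac{\eta_+}{c-k_+}=\frac{\eta_-}{c-k_-}.$$
Dividing these relations gives $k_+=\pm k_-+O(\delta^{N-2})$. The Newtonian orbit fixes the sign, and (21) follows.

The law (21) depends on the shape of the defect only through the choice between its two cases. A soliton reflected on the left is amplified. One reflected on the right, at the same speed, is attenuated by the reciprocal factor. Conservation of $K$ would give the factor $e^{2v_-/C}$, which differs from (21) at third order in $v_-$.

## V. LOCALIZED POTENTIAL: TRAPPING

The estimate (20) allows radiation to grow at a rate of order $\epsilon$. We now show that any exponential growth rate is smaller than every power of $\epsilon$.

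**Result 4.** *Let $c>0$, let $h$ be any real Schwartz function, and let $\Gamma$ be any nonconstant periodic orbit of (13). For an integer $n\ge1$, let $\Psi$ be the oscillating soliton of order $N=50n+1$. For all sufficiently small $\epsilon$,*
$$\|u(0)-\Psi(0)\|_{H^1}\le\epsilon^{24n}\quad\Longrightarrow\quad\|u(z)-\Psi(z)\|_{H^1}\le\epsilon^{12n}\quad\text{for }0\le z\le\epsilon^{-n}.$$
*Over this whole distance, the mass and velocity of $u$ oscillate with amplitudes of order $\epsilon^{1/2}$, while $C\ln m+v$ is constant to within $O(\epsilon^{3/2})$.*

The last sentence follows from the first assertion and (15). For the first assertion it suffices to prove that solutions of (17) obey
$$\|r(z)\|\lesssim\epsilon^{-5n}\|r(z')\|,\qquad 0\le z'-z\le\epsilon^{-n}. \tag{22}$$
Indeed, (19) then applies with $Z=\epsilon^{-n}$, $\Lambda=O(\epsilon^{-11n})$ and $\varsigma\le2\epsilon^{24n}$.

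Let $\mu$ be the mean of $\dot\theta$ over a period. Put $\vartheta=\theta-\mu z$ and $\phi=e^{-i\mu z}\Psi$. Since $\dot\theta-\mu=O(\delta)$ together with its $\tau$ derivatives, $\phi$ is periodic in $\tau$, with all $\tau$ derivatives uniformly bounded in the Schwartz class. The vector $\mathbf r=(e^{-i\mu z}r,\ e^{i\mu z}\bar r)$ obeys $i\mathbf r_z=\mathcal H\mathbf r$, where
$$\mathcal H=\mathcal H_0+\mathcal V,\qquad \mathcal H_0=\sigma_3(\mu-\partial_x^2),\qquad \mathcal V=\begin{pmatrix}-\bar U-4|\phi|^2&-2\phi^2\\2\bar\phi^2&U+4|\phi|^2\end{pmatrix}. \tag{23}$$
We treat the components $r_1,r_2$ as independent and extend $\beta$ complex-linearly.

Fix a constant $\gamma_1$ larger than the norm of $\mathcal V$, and let $\|\cdot\|_2$ be the norm of $L^2(dz\,dx)$. The central estimate is
$$\|\mathbf r\|_2\lesssim\epsilon^{-5n}\|P\mathbf r\|_2,\qquad P=i\partial_z-i\gamma-\mathcal H,\qquad \epsilon^n\le\gamma\le\gamma_1, \tag{24}$$
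for Schwartz functions $\mathbf r(z,x)$, uniformly in $\gamma$. We prove it by splitting the frequencies dual to $z$. Those near $\pm\mu$ are controlled by a conserved form, those near $0$ by the particle equations, and the rest by a resolvent estimate.

### A. A conserved form

Define
$$\mathcal B[\mathbf r]=i\int\big(\bar r_1D_-r_1+\bar r_2D_+r_2+2\bar S_xS\big)dx,\qquad S_x=\bar\phi r_1+\phi r_2, \tag{25}$$
with $S(+\infty)=-S(-\infty)$. This Hermitian form is a gauge transform of Magri's second Poisson structure for the NLS equation [15].

Suppose first that $\Psi$ and $\mathbf r$ are exact solutions. Put $t_1=4|\phi|^2r_1+2\phi^2r_2$ and $t_2=4|\phi|^2r_2+2\bar\phi^2r_1$. In the derivative of the first two terms of $\mathcal B$, the operators $D_\pm D_\mp$ and the constants produce total derivatives, as in (3). What remains is
$$2\operatorname{Re}\int(\bar t_1D_-r_1-\bar t_2D_+r_2)\,dx .$$
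The function $g$ drops out because $\bar t_1r_1+\bar t_2r_2$ is real. The expression therefore equals
$$-4\int(|\phi|^2)_x\big(|r_1|^2-|r_2|^2\big)dx+4\operatorname{Re}\int\bar\phi^2(\bar r_2r_{1x}-r_1\bar r_{2x})\,dx .$$

In $\partial_zS_x$, the potential and nonlinear terms cancel, leaving
$$S_z=i(\bar\phi r_{1x}-\bar\phi_xr_1-\phi r_{2x}+\phi_xr_2).$$
The third term of $\mathcal B$ has derivative $4\operatorname{Re}\big(i\int\bar S_xS_z\big)$. Expanding this and integrating by parts gives the negative of the preceding expression. Hence $\mathcal B$ is conserved.

Retaining the residual of $\Psi$ and the source $P\mathbf r$ in this computation gives, for general $\mathbf r$,
$$|\dot{\mathcal B}-2\gamma\mathcal B|\lesssim\|P\mathbf r\|\,\|\mathbf r\|_{H^1}+\delta^{N-1}\|\mathbf r\|^2 . \tag{26}$$

### B. The frozen operator

Let $\mathcal H_*$ be the operator (23) with $g=c$ and $\phi=e^{i\vartheta}\sqrt\mu\operatorname{sech}[\sqrt\mu(x-\xi)]$. Then $\mathcal H-\mathcal H_*$ is a potential of size $O(\delta)$ in the Schwartz class. The parameters $(\mu,\xi,e^{i\vartheta})$ range over a compact set.

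The equation $\mathcal H_*\mathbf r=\lambda\mathbf r$ is explicitly solvable [16]. After normalizing to $\mu=1$ and $\xi=\vartheta=0$, substitution shows that
$$\mathbf j_\nu=e^{i\nu x}\big((\nu+i\tanh x)^2,\ \operatorname{sech}^2x\big)$$
is a solution with $\lambda=1+\nu^2$. Likewise $\sigma_1\mathbf j_{\nu'}$ is a solution with $\lambda=-1-\nu'^2$.

For $\lambda\ne0,\pm1$, the functions $\mathbf j_{\pm\nu}$ and $\sigma_1\mathbf j_{\pm\nu'}$ form a basis. Each is asymptotic at the two ends to nonzero multiples of a single exponential. Hence no nonzero solution decays at both ends. For real $|\lambda|>1$, no nonzero bounded solution is outgoing at both ends or incoming at both ends. At $\lambda=1$, the first two basis functions are replaced by $\mathbf j_0$ and the linearly growing $\partial_\nu\mathbf j_\nu|_{\nu=0}$. Thus there is no $L^2$ solution at $\lambda=1$, nor by symmetry at $\lambda=-1$.

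We deduce that, for a constant $A$ and small $\delta$,
$$\pm\mathcal B[\mathbf r]\ge\frac c4\|\mathbf r\|^2-A\|(\mathcal H\mp\mu)\mathbf r\|^2,\qquad \|\mathbf r\|\le A\big(\|\mathcal H\mathbf r\|+|\beta|\big). \tag{27}$$
It is enough to prove these for the frozen quantities, with $c/2$ in place of $c/4$, since the $O(\delta)$ differences can be absorbed.

Suppose that the first inequality, with the upper sign, fails for every $A$. Because $|\mathcal B|\lesssim\|\mathbf r\|\|\mathbf r\|_{H^1}$, there is a sequence with $\|\mathbf r\|=1$, $\mathcal B\le c/2$ and $(\mathcal H_*-\mu)\mathbf r\to0$. We may assume that its parameters converge. The sequence is bounded in $H^2$, and it tends weakly to zero because $\mu$ is not an eigenvalue. All terms containing $\phi$ then tend to zero by compactness. It follows that $r_2\to0$ in $H^2$ and $r_{1x}\to0$ in $L^2$. This gives $\mathcal B\to c$, a contradiction. For the lower sign the components are exchanged and $\mathcal B\to-c$.

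If the second inequality fails, invertibility of $\mathcal H_0$ and compactness yield a nonzero element of $\ker\mathcal H_*$ with $\beta=0$. This kernel is spanned by the phase and translation modes. They are detected by $\beta_\eta$ and $\beta_k$, because $\int qq_\eta\neq0$ and $\int yqq_y\ne0$. This proves (27).

We also need a resolvent bound. Put
$$\mathcal R(\lambda)=\langle x\rangle^{-2}(\lambda-\mathcal H_0)^{-1}\langle x\rangle^{-2},\qquad \mathcal W=\langle x\rangle^4\mathcal V .$$
The free resolvent has kernels $\pm e^{i\nu|x-x'|}/(2i\nu)$ with $\operatorname{Im}\nu\ge0$. Thus, in the closed lower half-plane away from $\pm\mu$, $\mathcal R$ is Hilbert–Schmidt and Lipschitz in $\lambda$, and it tends to zero at infinity.

In the frozen case, a null vector of $1-\mathcal R\mathcal W$ with $\lambda\ne0,\pm\mu$ would give one of the solutions excluded above. The Fredholm alternative, compactness and the smallness of $\delta$ now show that *$(1-\mathcal R\mathcal W)^{-1}$ is uniformly bounded when $\lambda$ stays a fixed distance from $\{0,\pm\mu\}$.*

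### C. Frequencies away from $0$ and $\pm\mu$

Fix $\kappa>0$ with $\kappa<\mu/10$, $64A\kappa^2\le c$ and $4A\kappa\le1$. Let $\omega$ be the spectral variable of $i\partial_z$. Functions of $\omega$ are understood as Fourier multipliers. Set
$$\lambda=\omega-i\gamma,\qquad d(\omega)=\operatorname{dist}(\lambda,\{0,\pm\mu\}),$$
$$M=6n+2,\qquad \Delta=\gamma^{-1}\|P\mathbf r\|_2+\delta^M\|\mathbf r\|_2 .$$

We use two elementary facts about slowly periodic operators. Let $\Omega$, which is of order $\delta$, be the frequency of the orbit.

(i) The coefficients of $\mathcal W=\sum_je^{ij\Omega z}\mathcal W_j$ decrease faster than every power of $j$, uniformly in $\delta$. Only harmonics with $|j|\gtrsim\delta^{-1}$ connect frequency sets that are a fixed distance apart. Between such sets, $\mathcal W$ and $\mathcal V$ have norm $O(\delta^M)$.

(ii) Let $b=\sum_je^{ij\Omega z}b_j(\omega)$ be an operator-valued symbol whose $\tau$ derivatives of all orders are bounded and Lipschitz in $\omega$. Then $\operatorname{Op}(b)=\sum_je^{ij\Omega z}b_j(i\partial_z)$ is bounded. For two such symbols,
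$$\operatorname{Op}(b)\operatorname{Op}(b')-\operatorname{Op}(bb')=\sum_{j,l}e^{i(j+l)\Omega z}\big[b_j(i\partial_z-l\Omega)-b_j(i\partial_z)\big]b'_l(i\partial_z)=O(\delta).$$

Since $\mathcal H_0$ is self-adjoint, the weighted function $\tilde{\mathbf r}=\langle x\rangle^{-2}\mathbf r$ satisfies
$$\|\tilde{\mathbf r}-\mathcal R\mathcal W\tilde{\mathbf r}\|_2\le\gamma^{-1}\|P\mathbf r\|_2 .$$
Choose Lipschitz functions $\chi_1,\dots,\chi_{M+1}$ of $d(\omega)$, with values in $[0,1]$ and supports in $\{d\ge\kappa/2\}$. Require $\chi_1=1$ on $\{d\ge\kappa\}$, and $\chi_{j+1}=1$ on a fixed neighborhood of the support of $\chi_j$. By (i),
$$\|(\chi_j-\chi_j\mathcal R\mathcal W)\chi_{j+1}\tilde{\mathbf r}\|_2\lesssim\Delta .$$
Apply $\operatorname{Op}\big(\chi_{j+1}(1-\mathcal R\mathcal W)^{-1}\big)$ and use (ii). This gives
$$\|\chi_j\tilde{\mathbf r}\|_2\lesssim\Delta+\delta\|\chi_{j+1}\tilde{\mathbf r}\|_2 .$$
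After $M$ steps,
$$\|\mathbf 1_{d\ge\kappa}\,\tilde{\mathbf r}\|_2\lesssim\Delta . \tag{28}$$

For $j=0,\pm1$, let $\Pi_j$ project onto $|\lambda-j\mu|<2\kappa$, and let $\Pi_\infty=1-\sum_j\Pi_j$. Then $[\Pi_j,\mathcal V]\mathbf r$ and $\Pi_\infty\mathcal V\mathbf r$ are $O(\Delta)$. This follows from (28) for the part of $\mathbf r$ with $d\ge\kappa$, and from (i) for the part with $d<\kappa$. Writing $\mathbf r^{(j)}=\Pi_j\mathbf r$, we conclude that
$$\|\Pi_\infty\mathbf r\|_2\lesssim\gamma^{-1}\Delta,\qquad \|P\mathbf r^{(j)}\|_2\lesssim\Delta,\qquad \|(\mathcal H-j\mu)\mathbf r^{(j)}\|_2\le2\kappa\|\mathbf r^{(j)}\|_2+O(\Delta). \tag{29}$$

### D. Frequencies near $0$ and $\pm\mu$

For $j=\pm1$, the last bound in (29) controls the $L^2_zH^1_x$ norm of $\mathbf r^{(j)}$ by a multiple of $\|\mathbf r^{(j)}\|_2+\Delta$. Integrating (26) over all $z$ gives
$$\gamma\,\Big|\int\mathcal B[\mathbf r^{(j)}]\,dz\Big|\lesssim\Delta\big(\|\mathbf r^{(j)}\|_2+\Delta\big).$$
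On the other hand, (27), (29) and the choice of $\kappa$ give
$$\Big|\int\mathcal B[\mathbf r^{(j)}]\,dz\Big|\ge\frac c8\|\mathbf r^{(j)}\|_2^2-O(\Delta^2).$$
Hence $\|\mathbf r^{(\pm1)}\|_2\lesssim\gamma^{-1}\Delta$.

For $j=0$, the projections $\beta$ of $\mathbf r^{(0)}$ satisfy (18) with an additional term $\gamma\beta$ on the right. The source is $O(\Delta)$ in $L^2_z$, because $N-2\ge M$. As $\beta$ is bounded, we may integrate from $z=+\infty$. Equation (16) and Young's inequality give
$$\|\beta\|_{L^2_z}\lesssim\delta^{-1}\gamma^{-3}\Delta .$$
By (27), (29) and $2A\kappa\le1/2$, the same bound holds for $\|\mathbf r^{(0)}\|_2$.

Adding the four parts, we find
$$\|\mathbf r\|_2\lesssim\delta^{-1}\gamma^{-4}\|P\mathbf r\|_2+\delta^{M-1}\gamma^{-3}\|\mathbf r\|_2 .$$
Since $\gamma\ge\delta^{2n}$, the last coefficient is at most $\delta$, and that term can be absorbed. This proves (24).

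### E. End of the proof

The operator $P$ is a bounded perturbation of the self-adjoint operator $i\partial_z-\mathcal H_0$, for which the Schwartz class is a core. Thus (24) holds on its whole domain.

At $\gamma=\gamma_1$, a Neumann series shows that $P$ is invertible and that $P^{-1}$ preserves support in half-lines $z\le z'$. By (24), we can lower $\gamma$ to $\epsilon^n$ in finitely many steps, each given by another Neumann series. Both properties are kept.

Now let $\mathbf r$ solve $i\mathbf r_z=\mathcal H\mathbf r$. Take a smooth $\chi(z)$ equal to $1$ for $z\le z'-1$ and to $0$ for $z\ge z'$. Uniqueness for the initial value problem gives
$$\chi e^{\gamma(z-z')}\mathbf r=P^{-1}\big(i\dot\chi e^{\gamma(z-z')}\mathbf r\big),\qquad \gamma=\epsilon^n .$$
The norm $\|\mathbf r(z)\|$ changes by at most a constant factor on unit intervals. Therefore (24) yields
$$\|\mathbf r(z)\|\lesssim\epsilon^{-5n}e^{\gamma(z'-z)}\|\mathbf r(z')\|,\qquad z\le z'.$$
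This implies (22), and Result 4 is proved.

### F. The term $\epsilon^2h^2$ cannot be omitted

If this term is removed from (2), then $V'=CW$ holds exactly. A solution of the modified equation has residual $\rho=\epsilon^2h^2u$ in (1). Equation (3) becomes the balance law of [4],
$$\dot Q=-\epsilon^2\int(h^2)'|u|^2dx .$$
Suppose that $\int(h^2)'(\xi+y)\,q^2dy$ does not vanish on $\Gamma$. In a small fixed $H^1$ neighborhood of the corresponding solitons, with arbitrary phases, $Q$ is bounded and changes monotonically at a rate of order $\epsilon^2$. *Every* solution leaves this neighborhood within a distance $O(\epsilon^{-2})$.

For an example, take $h=\operatorname{sech}x+h_1(x)$, where $h_1$ is odd and
$$\int h_1\,(q^2)_y\,dy=0,\qquad \int h_1\operatorname{sech}y\,(q^2)_y\,dy\neq0 .$$
Then $\xi=0$ is a nondegenerate maximum of $\hat h$, and all small orbits around it satisfy the hypothesis.

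## VI. SUMMARY AND CONCLUSIONS

The cubic NLS equation with a Wadati potential has been shown to conserve a Jost coefficient, in addition to the known functional $Q$. The two quantities give exact forms of the invariant $C\ln m+v$ and of the particle energy. They make the particle model integrable to all orders and determine the scattering law (21). For localized potentials, a conserved form for the linearized waves controls the radiation near the edges of the continuous spectrum. Trapped oscillations then persist over distances longer than every power of $1/\epsilon$, with no symmetry and no spectral assumption.

Results 2 and 4 concern initial data at or near the corrected profile $\Psi$, and the exponents in Result 4 have not been optimized. The behavior over distances $\epsilon^{-n}$ of an uncorrected sech profile launched inside a well is not settled here. Neither is the behavior of non-decaying potentials beyond the range of Result 2.

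## References

[1] Y. Kominis, Opt. Commun. **334**, 265 (2015); arXiv:1408.5335.

[2] Y. Kominis, Phys. Rev. A **92**, 063849 (2015); Y. Kominis *et al.*, Chaos Solitons Fractals **118**, 222 (2019).

[3] F. G. Mertens *et al.*, Phys. Rev. E **94**, 032213 (2016); arXiv:1605.08476.

[4] D. A. Zezyulin, A. O. Slobodyanyuk and G. L. Alfimov, Stud. Appl. Math. **148**, 99 (2022); arXiv:2104.11920.

[5] M. Wadati, J. Phys. Soc. Jpn. **77**, 074005 (2008).

[6] E. N. Tsoy, I. M. Allayarov and F. Kh. Abdullaev, Opt. Lett. **39**, 4215 (2014); V. V. Konotop and D. A. Zezyulin, Opt. Lett. **39**, 5535 (2014).

[7] S. Nixon and J. Yang, Opt. Lett. **41**, 2747 (2016); arXiv:1604.02025.

[8] S. Chandramouli, R. Carretero-González, D. J. Frantzeskakis and P. G. Kevrekidis, arXiv:2610.36706 (2026).

[9] J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).

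[10] J. Holmer and M. Zworski, Int. Math. Res. Not. (2008); arXiv:0709.0478.

[11] D. Bambusi and A. Maspero, Commun. Math. Phys. **344**, 155 (2016); arXiv:1503.08608.

[12] V. E. Zakharov and L. A. Takhtadzhyan, Theor. Math. Phys. **38**, 17 (1979).

[13] M. Lakshmanan and R. K. Bullough, Phys. Lett. A **80**, 287 (1980); R. Balakrishnan, J. Phys. C **15**, L1305 (1982).

[14] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[15] F. Magri, J. Math. Phys. **19**, 1156 (1978).

[16] D. J. Kaup, Phys. Rev. A **42**, 5689 (1990).
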